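# Inconsistency and a phase transition for the Girvan–Newman algorithm in stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Girvan–Newman algorithm divides a network into communities by repeatedly deleting an edge of largest betweenness. It has been a standard method since 2002, but its consistency under the stochastic block model has remained unknown, as has the answer to its authors' question of whether it works on dense networks. We show that the algorithm is inconsistent. The model has two blocks of $n$ nodes, within-block probability $p\ge n^{-1/4}$, and between-block probability $q$, with $q/p$ fixed. First, we prove that if $q<p<2q$, then the division into any fixed number of communities places almost all nodes in one community, and no level of the dendrogram recovers the blocks. Second, we prove that the time of the first split has a phase transition at $p=2q$: it is at most $n^{3/2}p^{5/2}$ below this threshold and at least $n^2p^4/\log^4 n$ above it. The failure is caused by recalculating betweenness after each deletion. Without that step, the algorithm recovers the blocks exactly.

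## 1 Introduction

The algorithm of Girvan and Newman (2002) finds communities in a network by deleting edges. At each step it computes the betweenness of every edge, an adaptation of the centrality index of Freeman (1977), and deletes an edge for which this quantity is largest. The connected components which appear along the way are the estimated communities. We give a formal description in Section 1.1.

Two features account for the standing of the algorithm in network science (Newman and Girvan, 2004; Fortunato, 2010). First, its rationale is simple: shortest paths between communities must use the comparatively few edges which join them. Second, it performed well on small simulated networks with planted communities. The evidence has been empirical, however, and not all of it is favorable. Girvan and Newman (2002) found no clear communities in some food webs, and left open whether their method performs poorly on dense networks. Chen and Yuan (2006) observed that it can return unbalanced partitions.

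The usual statistical test of a community detection method is consistency under the stochastic block model of Holland, Laskey and Leinhardt (1983); see Zhao (2017) for a survey. Consistency is known for spectral methods (McSherry, 2001; Lei and Rinaldo, 2015), modularity and likelihood maximizers (Bickel and Chen, 2009), semidefinite programs (Abbe, Bandeira and Hall, 2016), and recursive spectral partitioning (Li et al., 2022). Closest to our work are the analyses of two other popular heuristics, label propagation (Kothapalli, Pemmaraju and Sardeshmukh, 2013) and the Louvain algorithm (Cohen-Addad et al., 2020). Loomba and Jones (2021) approximate node betweenness in block models, but do not consider deletions. To our knowledge, neither consistency nor inconsistency has been proved for the Girvan–Newman algorithm. The difficulty is that each deletion depends on the whole graph, so that the remaining edges are dependent from the first step onward.

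In this work, we follow the algorithm through polynomially many deletions and answer the consistency question in the negative. Our contributions are:

1. Proving that the algorithm is inconsistent whenever the within-block probability is less than twice the between-block probability, over a range of densities which includes all dense two-block models with equal blocks;
2. Showing that the factor two is the exact threshold for the early fragmentation responsible for this failure; and
3. Identifying the recalculation of betweenness as its cause.

All results concern the original algorithm and hold for every rule for breaking ties.

### 1.1 The model and the algorithm

Let $V=V_1\cup V_2$ consist of two disjoint blocks of $n$ nodes. Put $P_{uv}=p$ if $u$ and $v$ belong to the same block, including when $u=v$, and $P_{uv}=q$ otherwise. The random graph $G_0$ joins distinct nodes $u,v$ independently with probability $P_{uv}$. We call its edges *within-block* or *between-block* accordingly.

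Given a graph $G_t$, let $f_t(e;x,z)$ be the fraction of shortest paths between $x$ and $z$ which use the edge $e$, with value zero if $x$ and $z$ are disconnected. The *betweenness* of $e$ is
$$
b_t(e)=\sum_{\{x,z\}\subset V}f_t(e;x,z).
$$
The algorithm chooses an edge $e_t$ attaining $\lambda_t=\max_e b_t(e)$, sets $G_{t+1}=G_t-e_t$, and continues until no edges remain.

Let $\tau$ be the first time at which $G_t$ is disconnected. Let $\Pi_K$ be the partition into components when there are exactly $K$ of them. These partitions form the *dendrogram*, and $\Pi_2$ is the estimator when the number of blocks is known. The number of nodes misclassified by a partition $\Pi$ is
$$
\operatorname{err}(\Pi)=2n-\max\big(|B_1\cap V_1|+|B_2\cap V_2|\big),
$$
where the maximum is over distinct $B_1,B_2\in\Pi\cup\{\emptyset\}$.

### 1.2 Examples

The following examples illustrate the mechanism. The values quoted come from the formulas in Section 2.1.

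#### 1.2.1 Example 1: Two cliques

Let $p=1$. Between-block edges initially have betweenness close to $1/q$, and within-block edges have the smaller value $2-q$. The algorithm therefore starts correctly. However, deleting a between-block edge at a node raises the betweenness of the other between-block edges at that node, so deletions concentrate on a few nodes. Once a node has lost its between-block edges, its within-block edges have betweenness close to $2$. If $q>1/2$, this exceeds $1/q$, and the algorithm goes on to cut the node from its own clique.

#### 1.2.2 Example 2: Vanishing density

Let $p=n^{-1/4}$ and $q=0.6p$. In units of $1/p$, between-block and within-block edges initially have betweenness close to $2.55$ and $2.47$, respectively. The within-block edges of a node which has lost its between-block edges have betweenness close to $2.74$. The ordering is reversed in the same way.

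## 2 Theoretical results

Section 2.1 introduces the functions which govern betweenness. Section 2.2 establishes inconsistency, Section 2.3 shows that the threshold is sharp, and Section 2.4 examines the role of recalculation. Proofs are given in the supplement.

### 2.1 Preliminaries for edge betweenness

Write $N_t(u)$ for the set of neighbors of $u$ in $G_t$, and put $N_t[u]=N_t(u)\cup\{u\}$ and $c_t(u,z)=|N_t(u)\cap N_t(z)|$. In a graph of diameter at most two,
$$
b_t(uv)=1+\sum_{z\in N_t(v)\setminus N_t[u]}\frac1{c_t(u,z)}+\sum_{z\in N_t(u)\setminus N_t[v]}\frac1{c_t(v,z)}.\tag{1}
$$
Suppose that $u$ has $ny_1$ neighbors in its own block and $ny_2$ in the other, and that all other nodes are typical. Put
$$
\alpha=py_1+qy_2,\qquad \beta=qy_1+py_2,\qquad \alpha_0=p^2+q^2,\qquad \beta_0=2pq .
$$
Replacing the counts in (1) by their expectations suggests that $b_t(uv)-1$ is close to
$$
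F_W(y_1,y_2)=\frac{p(1-y_1)}{\alpha}+\frac{q(1-y_2)}{\beta}+\frac{y_1(1-p)}{\alpha_0}+\frac{y_2(1-q)}{\beta_0}
$$
for a within-block edge, and close to
$$
F_B(y_1,y_2)=\frac{q(1-y_1)}{\alpha}+\frac{p(1-y_2)}{\beta}+\frac{y_1(1-q)}{\beta_0}+\frac{y_2(1-p)}{\alpha_0}
$$
for a between-block edge. The supplement justifies these approximations. Put $F^\star=F_B(p,q)$.

We need three properties of these functions. In each, $c>0$ depends only on $q/p<1$. For $0\le y\le q$,
$$
F_B(p,y)-F_W(p,y)=(p-q)\Big[\frac{1-y}{\beta}-\frac{1-p}{\alpha}\Big]+(p-y)\Big[\frac{1-q}{\beta_0}-\frac{1-p}{\alpha_0}\Big]\ge\frac cp,\tag{2}
$$
because $\alpha\ge\beta$, $\alpha_0-\beta_0=(p-q)^2$, and $1-q\ge1-q/p$. Similarly,
$$
-\partial_2F_B(p,q)=\frac p{\beta_0}+p^2\Big[\frac{1-q}{\beta_0^2}-\frac{1-p}{\alpha_0^2}\Big]\ge\frac c{p^2}.\tag{3}
$$
Finally,
$$
F_W(p,0)-F^\star=(2q-p)\Big[\frac1{pq}-\frac{1-p}{\alpha_0}\Big],\tag{4}
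$$
where the bracket is at least $1/(2pq)$.

By (2), a node tends to lose its between-block edges first. By (3), such losses encourage further losses at the same node. The sign of (4) determines whether its within-block edges are deleted next.

### 2.2 Inconsistency of the algorithm

We use two assumptions. An event holds *with high probability* if its probability tends to one as $n\to\infty$.

**Assumption 1.** The ratio $r=q/p\in(0,1)$ does not depend on $n$.

**Assumption 2.** The probability $p=p_n$ satisfies $n^{-1/4}\le p\le1$.

*Remark 1 (Discussion of Assumption 1).* Under both assumptions, the signal-to-noise ratio $n(p-q)^2/p$ is at least of order $n^{3/4}$. A sufficiently large multiple of $\log n$ already permits exact recovery (Abbe, Bandeira and Hall, 2016). Any failure is therefore due to the algorithm.

*Remark 2 (Discussion of Assumption 2).* This range contains all constant values of $p$. The lower bound ensures that $G_0$ has diameter two and that fluctuations of betweenness are described by a first-order expansion of (1). We have not optimized the exponent.

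**Theorem 2.1.** *Suppose that Assumptions 1 and 2 hold with $p<2q$, and fix $\eta\in(0,1/250]$. With high probability, there is a time $t\le n^{3/2}p^{5/2}$ at which the number of nodes outside the largest component of $G_t$ is at least $n^{\eta}$ and at most $n^{12\eta}$.*

The number of between-block edges is of order $n^2p$. Thus, the algorithm cuts off polynomially many nodes while almost all between-block edges are still present. Splits are never reversed, which gives the following consequence.

**Corollary 2.2.** *Suppose that Assumptions 1 and 2 hold with $p<2q$, and fix $K\ge2$ and $\delta\in(0,1)$. With high probability:*

1. *One class of $\Pi_K$ contains at least $2n-n^\delta$ nodes, and so $\operatorname{err}(\Pi_K)\ge n-n^\delta$.*
2. *Every partition $\Pi$ in the dendrogram satisfies $\operatorname{err}(\Pi)\ge n^{1/250}$.*

By the first statement, the estimator which uses the true number of blocks is asymptotically no better than guessing. By the second, no rule for cutting the dendrogram achieves exact recovery. This includes the modularity rule of Newman and Girvan (2004).

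### 2.3 Sharpness of the threshold

When $p>2q$, the sign of (4) changes and early fragmentation does not occur.

**Theorem 2.3.** *Suppose that Assumptions 1 and 2 hold with $p>2q$. With high probability, for all $t\le n^2p^4/\log^4n$, the graph $G_t$ is connected and no node has lost more than $np^2/\log n$ within-block edges.*

Together, Theorems 2.1 and 2.3 show that, with high probability,
$$
\tau\le n^{3/2}p^{5/2}\quad\text{if }p<2q,\qquad\qquad \tau>n^2p^4/\log^4n\quad\text{if }p>2q .
$$
The second bound exceeds the first by a factor of at least $n^{1/8}/\log^4n$. For constant $p$ and $q$, the bounds are $O(n^{3/2})$ and $n^{2-o(1)}$. Theorem 2.3 does not assert that the eventual split is correct.

### 2.4 The role of recalculation

Girvan and Newman (2002) also considered computing betweenness only once and deleting edges in decreasing order of $b_0$. They rejected this variant because some edges between communities may have small initial betweenness. In our setting, it is the variant which succeeds.

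**Theorem 2.4.** *Under Assumptions 1 and 2, with high probability, deleting edges in decreasing order of $b_0$ produces $\{V_1,V_2\}$ as the first split.*

## 3 Conclusions

We have proved that the Girvan–Newman algorithm is inconsistent under the stochastic block model, even for two cliques joined by random edges of any fixed density in $(1/2,1)$. Recalculation amplifies ordinary fluctuations in node degrees until the affected nodes are cut from their own block. The threshold for this early fragmentation is $p=2q$ at every density considered.

Our results leave three questions open. When $p<2q$, we have not excluded that some level of the dendrogram with a diverging number of classes misclassifies a vanishing fraction of nodes. When $p>2q$, we have not determined whether $\Pi_2$ is consistent. Finally, networks of diameter greater than two will require a replacement for (1).

---

# Supplement

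Throughout, constants depend only on $r$ and $\eta$, and $n$ is sufficiently large. Error terms are uniform over nodes, times, and rules for breaking ties.

**Scales.** Put
$$
D=np,\qquad H=np^2,\qquad \omega=\sqrt D/H,\qquad L=\sqrt{2\log n}.
$$
Degrees are of order $D$, numbers of common neighbors are of order $H$, and fluctuations of betweenness are of order $\omega$. Assumption 2 gives $\sqrt D\ge n^{3/8}$, $H\ge n^{1/2}$, and $\omega\le n^{-1/8}$. Note that $D/H=1/p$, $D/H^2=\omega^2$, and $\omega H^2=n^{3/2}p^{5/2}$.

On $[p/2,2p]\times[0,2p]$, each term of $F_W$ and $F_B$ has first derivatives $O(p^{-2})$. For $r\ne1/2$, relations (2) and (4) therefore allow us to fix $\gamma>0$ and $0<\varepsilon<\min\{r/10,\gamma/6\}$ such that
$$
\begin{aligned}
F_B(p,y)-F_W(p,y)&\ge3\gamma/p&&(0\le y\le q),\\
|F_W(p,0)-F^\star|&\ge5\gamma/p,\\
|F_W(p,y)-F_W(p,0)|&\le\gamma/p&&(0\le y\le\varepsilon p).
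\end{aligned}\tag{5}
$$

**Regularity.** Let $A$ be the adjacency matrix of $G_0$, and put $Z=A-P$. We work on the following event.

* **(R1)** The spectral norm satisfies $\|Z\|=O(\sqrt D)$.
* **(R2)** For all distinct $u,v,x$ and both blocks $V_i$,
$$
\begin{aligned}
|N_0(u)\cap V_i|&=\textstyle\sum_{z\in V_i}P_{uz}+O(\sqrt D\,L),\\
|N_0(u)\cap N_0(v)\cap V_i|&=\textstyle\sum_{z\in V_i}P_{uz}P_{vz}+O(\sqrt H\,L),\\
|(N_0(u)\cap N_0(v)\cap V_i)\setminus N_0(x)|&=\textstyle\sum_{z\in V_i}P_{uz}P_{vz}(1-P_{xz})+O(\sqrt H\,L).
\end{aligned}
$$

This event has high probability. Theorem 5.2 of Lei and Rinaldo (2015) gives $\|A-\mathbb EA\|=O(\sqrt d)$ with high probability for independent edges on $N$ nodes, whenever $d\ge\max\{N\max P_{uv},\log N\}$. This proves (R1). Bernstein's inequality and a union bound prove (R2).

By (R1), every vector $h$ and every $a>0$ satisfy
$$
\#\{v:|(Zh)_v|\ge a\}=O\big(D\|h\|_2^2/a^2\big).\tag{6}
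$$
In particular, (6) applies to vectors which depend on the run of the algorithm.

**Anchored nodes and ordinary edges.** Let $k_t(u)$ be the number of edges which $u$ has lost by time $t$. Call $u$ *anchored* if it has lost at most $H/\log n$ within-block edges.

Each main proof uses a set $X$ of exceptional nodes satisfying
$$
|X|\le H/\log n,\qquad k_t(z)\le H/\log n\quad\text{for all }z\notin X .\tag{7}
$$
For anchored $u$, (R2) and (7) imply
$$
|N_t(u)\cap N_0(z)|\ge rH/2\quad(z\in V),\qquad c_t(u,z)\ge rH/2\quad(z\notin X).\tag{8}
$$
The first inequality does not require (7). By the second, $V\setminus X$ lies in a single component $\mathcal K_t$.

An anchored node has at least $D/2$ neighbors outside $X$. Applying (8) to these neighbors gives:
$$
\text{two anchored nodes are joined by at least } rDH/4 \text{ walks of length three.}\tag{9}
$$

Call an edge $uv$ of $G_t$ *ordinary* if $u$ is anchored and $v\notin X$. For such an edge, put $\mathcal C=(V\setminus X)\cup\{u\}$ and write
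$$
b_t(uv)=b_t^\circ(uv)+b_t^\times(uv),
$$
where $b_t^\circ$ is the contribution of pairs contained in $\mathcal C$. By (8), $b_t^\circ(uv)$ is given by (1) with both sums restricted to $z\in\mathcal C$. Hence $b_t^\circ(uv)=O(1/p)$. Call the edge *overloaded* if $b_t^\times(uv)\ge\gamma/p$.

Finally, define
$$
\Phi(S,v)=\sum_{z\in N_0(v)\setminus S}\frac1{|S\cap N_0(z)|}+\sum_{z\in S\setminus N_0(v)}\frac1{c_0(v,z)},\qquad \kappa=\frac1n\Big(\frac1{\alpha_0}+\frac1{\beta_0}\Big).
$$
Note that $\kappa=\Theta(1/H)$.

## A Proof of Theorem 2.1

We show that a small set of nodes is cut off before most nodes have lost more than $\sqrt D$ edges.

Put $m=n^{12\eta}$. Take the sets $T\subset X$, the level $\Lambda$, and the constant $\nu>0$ from Lemma A.1. Call an edge *hot* if $b_0(e)\ge\Lambda$. Given regularity and the conclusions of Lemmas A.1 and E.1, the argument is deterministic.

Let $t_\star$ be the first time at which no node of $T$ is connected to a node of $V\setminus X$. We prove by induction that every $t\le t_\star$ has the following properties.

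* **(P1)** $k_t(u)\le\sqrt D$ for all $u\notin X$.
* **(P2)** Each $w\in X$ with at least $\varepsilon D$ between-block edges in $G_t$ has lost at most $\sqrt D$ within-block edges.
* **(P3)** $t\le\omega H^2$.

They hold at $t=0$. Let $1\le t\le t_\star$, assume that they hold at all earlier times, and fix $s<t$. Then (7) holds at time $s$, the set $T$ meets $\mathcal K_s$, and the error terms in Lemma E.2 are $O(\omega)$.

**Step 1: If both ends of $e_s$ lie outside $X$, then $e_s$ is hot or overloaded.**

Lemmas E.1 and E.2, together with (5), give
$$
b_s^\circ(e_s)=b_0(e_s)+O(\omega)\le1+F^\star+o(1/p).\tag{10}
$$
If some node of $\mathcal K_s$ has fewer than $\varepsilon D$ between-block edges, Lemma A.3 gives $\lambda_s\ge1+F^\star+3\gamma/p$. Then $e_s$ is overloaded.

Suppose instead that every node of $\mathcal K_s$ has at least $\varepsilon D$ between-block edges. By (P1) and (P2), all these nodes are anchored.

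We first bound $b_s^\times(e_s)$. A pair $x\in X\cap\mathcal K_s$, $z\notin X$ is within distance two. It contributes only if $z$ is an end of $e_s$, and then contributes $O(1/H)$ by (8). A pair in $X\cap\mathcal K_s$ contributes only if its distance is at least three. By (9), it then has at least $rDH/4$ shortest paths, at most two of which use $e_s$. Thus
$$
b_s^\times(e_s)=O\big(m/H+m^2/(DH)\big)=o(\omega).\tag{11}
$$

We next bound $\lambda_s$ from below. Choose $w\in T\cap\mathcal K_s$, and let $R$ be the set of between-block neighbors which $w$ has lost. By Lemmas A.2 and E.2 and (P2), each remaining between-block edge $wv$ with $v\notin X$ satisfies
$$
b_s(wv)\ge b_0(wv)+c|R|/H+\kappa(Z1_R)_v-O(\omega).\tag{12}
$$
There are two cases.

*Case 1: $|R|\le\sqrt D\log n$.* By (6), only $O(|R|)$ nodes have $|(Z1_R)_v|\ge\sqrt D$. These nodes, together with $R$ and $X$, number $o(n^\nu\sqrt D)$. One of the neighbors supplied by Lemma A.1(b) therefore avoids all three sets. For this neighbor, (12) gives
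$$
\lambda_s\ge\Lambda+\nu\omega L-O(\omega).\tag{13}
$$

*Case 2: $|R|>\sqrt D\log n$.* By (6), only $O(D/|R|)$ nodes have $\kappa|(Z1_R)_v|\ge c|R|/(2H)$. One of the at least $\varepsilon D$ remaining between-block neighbors avoids these nodes and $X$. By (12) and Lemma E.1,
$$
\lambda_s\ge1+F^\star+(c/2)\,\omega\log n-O(\omega L).
$$
Since $\Lambda=1+F^\star+O(\omega L)$ and $L=o(\log n)$, inequality (13) holds again.

Combining (10), (11), and (13) gives $b_0(e_s)\ge\Lambda+\nu\omega L-O(\omega)\ge\Lambda$. Hence $e_s$ is hot.

**Step 2: Within-block deletions at exceptional nodes.**

Suppose that $e_s=wv$ is a within-block edge, where $w\in X$ has $ny\ge\varepsilon D$ between-block edges. Suppose also that $v\notin X\cup\mathcal E(w)$, where $\mathcal E(w)$ is the set from Lemma E.3. We claim that $e_s$ is overloaded.

The node $w$ is anchored by (P2). It has a between-block neighbor outside $X\cup\mathcal E(w)$, since $\varepsilon D>m+n^{1/3}$. Applying Lemmas E.2 and E.3 to this neighbor and to $v$ gives
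$$
\lambda_s\ge1+F_B(p,y)-o(1/p),\qquad b_s^\circ(e_s)=1+F_W(p,y)+o(1/p).
$$
Since $y\le q+o(p)$, the claim follows from (5).

**Step 3: Counting deletions.**

By Lemma A.4, only $o(\sqrt D)$ of the deletions before time $t$ remove an overloaded edge.

By Step 1, each edge lost by a node $u\notin X$ leads to $X$, is hot, or was overloaded. Lemma A.1(c) gives
$$
k_t(u)\le m+n^{-\nu}\sqrt D+o(\sqrt D),
$$
which proves (P1).

A node $w\in X$ with at least $\varepsilon D$ between-block edges at time $t$ had at least that many at all earlier times. By Step 2, it has lost at most $m+n^{1/3}+o(\sqrt D)$ within-block edges. This proves (P2).

Finally, $O(mD)$ edges meet $X$. Step 1 and Lemma A.1(d) give
$$
t\le O(mD)+o(\omega H^2)+o(\sqrt D)=o(\omega H^2),
$$
because $mD/(\omega H^2)=m\omega\to0$. This proves (P3).

**Conclusion of proof.** At time $t_\star\le\omega H^2$, one component contains $V\setminus X$ and is disjoint from $T$. It omits at least $|T|\ge n^\eta$ nodes and at most $|X|\le n^{12\eta}$ nodes. ∎

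### A.1 Auxiliary results for Theorem 2.1

We use two published probability bounds.

*Kolmogorov's exponential bounds* (Stout, 1974, Theorem 5.2.2). Let $Y$ be a sum of independent centered variables, each bounded in absolute value by $M$, and let $\operatorname{Var}Y=s^2$. If $a\to\infty$ and $aM/s\to0$, then $\mathbb P(Y\ge as)=\exp(-(1+o(1))a^2/2)$.

*The read-two Chernoff bound* (a consequence of Gavinsky et al., 2015, Theorem 1.1). Consider indicators which are functions of independent variables, with each variable affecting at most two indicators. If their sum has mean $\mu$, then it lies in $[\mu/2,2\mu]$ with probability at least $1-2e^{-\mu/16}$.

**Lemma A.1.** *There is a constant $\nu>0$ and a level $\Lambda=1+F^\star+\Theta(\omega L)$ for which the following holds with high probability. There exist $T\subset X\subset V$ such that, calling $e$ hot when $b_0(e)\ge\Lambda$:*

* *(a) $|T|\ge n^\eta$ and $|X|\le n^{12\eta}$.*
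* *(b) Every $w\in T$ has at least $n^\nu\sqrt D$ between-block edges with $b_0\ge\Lambda+\nu\omega L$.*
* *(c) Every $u\notin X$ has at most $n^{-\nu}\sqrt D$ hot edges.*
* *(d) There are $o(\omega H^2)$ hot edges with both ends outside $X$.*

*Proof.* Use the variables $\theta_u$ and $\psi_{uv}$ of Lemma E.1. Put
$$
\sigma^2=\frac{g_1^2\,p(1-p)+g_2^2\,q(1-q)}n,\qquad \sigma_1^2=\sigma^2+2n\kappa^2p(1-p)q(1-q),
$$
where $g_i=\partial_iF_B(p,q)$. By (3), $\sigma=\Theta(\omega)$ and $1\le\sigma_1/\sigma\le1+O(p)$.

The variance of $\theta_u$ is $(1+o(1))\sigma^2$. Now condition on the edges at $u$, assuming that its degrees satisfy (R2). In each block,
$$
\sum_zZ_{uz}=O(\sqrt D\,L),\qquad \sum_zZ_{uz}^2=\sum_zP_{uz}(1-P_{uz})+O(\sqrt D\,L).
$$
Hence $\psi_{uv}$ has conditional variance $(1+o(1))\sigma_1^2$.

The summands of both variables are $O(1/H)=O(\omega/\sqrt D)$. Kolmogorov's bounds give, uniformly for $a$ in compact subsets of $(0,\infty)$,
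$$
\mathbb P(\theta_u\ge a\sigma L)=n^{-a^2+o(1)},\qquad \mathbb P(\psi_{uv}\ge a\sigma_1L\mid N_0(u))=n^{-a^2+o(1)}.\tag{14}
$$

Define $a_0\in[\sqrt{3/8},\sqrt{1/2}]$ by $n^{a_0^2}=\sqrt D$, and set
$$
T=\{u:\theta_u\ge(1-\eta)\sigma L\},\qquad X=\{u:\theta_u\ge(1-6\eta)\sigma L\},
$$
$$
\Lambda=1+F^\star+\big((1-4\eta)\sigma+a_0\sigma_1\big)L .
$$
The expected sizes of $T$ and $X$ are $n^{2\eta-\eta^2+o(1)}$ and $n^{12\eta-36\eta^2+o(1)}$. Each edge variable affects at most two of the $\theta_u$, so the read-two bound proves (a).

Given $N_0(u)$, each remaining edge variable affects at most two of the $\psi_{uv}$. Put $\eta'=\eta\sigma/\sigma_1$, which is bounded away from zero. By (14), the read-two bound, and a union bound over $u$, every node $u$ has
$$
D\,n^{-(a_0\mp\eta')^2+o(1)}=\sqrt D\;n^{\pm2a_0\eta'-\eta'^2+o(1)}
$$
between-block neighbors $v$ with $\psi_{uv}\ge(a_0\sigma_1\mp\eta\sigma)L$.

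If $u\in T$, the neighbors above the lower level have $b_0(uv)\ge\Lambda+2\eta\sigma L-o(\omega)$ by Lemma E.1. If $u\notin X$, a between-block edge $uv$ can be hot only if $\psi_{uv}$ exceeds the upper level. No within-block edge is hot, by Lemma E.1 and (5). This proves (b) and (c) for sufficiently small $\nu$.

For (d), suppose first that $p\ge n^{-\nu/4}$. By (c), the number in question is at most $2n^{1-\nu}\sqrt D=o(H\sqrt D)=o(\omega H^2)$.

Suppose next that $p<n^{-\nu/4}$. Then $\sigma_1\sim\sigma$, and Lemma E.1 gives $\psi_{uv}=\theta_v+o(\omega L)$. Thus every hot edge satisfies
$$
\theta_u+\theta_v\ge(1-5\eta+a_0)\sigma L.
$$
Omitting the term involving $Z_{uv}$ changes the left side by $O(1/H)$. What remains is a sum of independent variables, independent of $A_{uv}$, with variance $(2+o(1))\sigma^2$. Since $(1-5\eta+a_0)^2/2>5/4$, Kolmogorov's bounds show that the expected number of edges satisfying this inequality is $O(nD\,n^{-5/4})$. By Markov's inequality, there are at most $D=o(\omega H^2)$ of them with high probability. ∎

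**Lemma A.2.** *Let $w$ be anchored at time $t$. Let $R_W$ and $R_B$ be the sets of within-block and between-block neighbors which it has lost. There are constants $c,C>0$ such that every remaining between-block neighbor $v$ satisfies*
$$
\Phi(N_t(w),v)-\Phi(N_0(w),v)\ge c|R_B|/H+\kappa(Z1_{R_B})_v-C|R_W|/H .
$$

*Proof.* Apply $1/(a-j)-1/a\ge j/a^2$ to the denominators in the first sum defining $\Phi$, and account for the terms entering or leaving each sum. The difference is at least $\sum_{x\in R_W\cup R_B}\Delta_x$, where
$$
\Delta_x=\frac{A_{vx}}{c_0(w,x)}-\frac{1-A_{vx}}{c_0(v,x)}+\sum_{z\in(N_0(v)\cap N_0(x))\setminus N_0(w)}\frac1{c_0(w,z)^2}.
$$
Always $\Delta_x\ge-C/H$. For $x\in R_B$, (R2) gives
$$
\begin{aligned}
\Delta_x&=\frac1n\Big[\frac{A_{vx}}{\beta_0}-\frac{1-A_{vx}}{\alpha_0}+\frac{q^2(1-p)}{\alpha_0^2}+\frac{p^2(1-q)}{\beta_0^2}\Big]+o(1/H)\\
&=\kappa Z_{vx}-\frac{\partial_2F_B(p,q)}n+o(1/H).
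\end{aligned}
$$
The result follows from (3). ∎

**Lemma A.3.** *Suppose that $p<2q$ and that (7) holds. If some $w\in\mathcal K_t$ has fewer than $\varepsilon D$ between-block edges, then $\lambda_t\ge1+F^\star+3\gamma/p$.*

*Proof.* Let $d$ be the degree of $w$, and let $U$ be its set of within-block neighbors. Then $1\le d\le(1+2\varepsilon)D$ and $|U|\ge d-\varepsilon D$. We bound the total betweenness of the edges at $w$.

Each pair $\{w,z\}$ in $\mathcal K_t$ contributes one, for a total of $(2-o(1))n$. Each pair $\{v,z\}\subset U$ which is nonadjacent in $G_0$ contributes
$$
\frac2{c_t(v,z)}\ge\frac2{c_0(v,z)}=\frac{2+o(1)}{n\alpha_0}.
$$
By (R1), twice the number of these pairs is at least $(1-p)|U|^2-O(\sqrt D\,|U|)$. Dividing by $d$ and using $|U|^2/d\ge d-2\varepsilon D$ gives
$$
\lambda_t\ge(1-o(1))\varphi(d)-2\varepsilon/p-O(\omega),\qquad \varphi(d)=\frac{2n}d+\frac{(1-p)d}{n\alpha_0}.
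$$
The function $\varphi$ decreases on $(0,\sqrt2D]$, so
$$
\varphi(d)\ge\varphi((1+2\varepsilon)D)\ge\varphi(D)-4\varepsilon/p .
$$
Moreover, $\varphi(D)=1+F_W(p,0)\ge1+F^\star+5\gamma/p$ by (4) and (5). Since $6\varepsilon<\gamma$, the result follows. ∎

**Lemma A.4.** *Suppose that $|X|\le m=n^{12\eta}$, and that $k_s(z)\le\sqrt D$ for all $z\notin X$ and $s<t$. Then $e_s$ is overloaded for at most $O(m^7\log n)=o(\sqrt D)$ times $s<t$.*

*Proof.* We charge these deletions to a small fixed collection of pairs. Let $e_s=uv$ be overloaded. A pair contributing to $b_s^\times(e_s)$ either lies in $X$, or consists of $x\in X\setminus\{u\}$ and $z\notin X$.

First consider pairs of the second kind with $z\notin\{u,v\}$. On a shortest path from $x$ to $z$, the first node in $\mathcal C$ is within distance two of $z$. If the path uses $e_s$, this first node must therefore be $u$ or $v$, at distance exactly two from $z$. By (8), it has at least $rH/2$ shortest continuations to $z$, and only one uses $e_s$.

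All paths entering $\mathcal C$ at $u$ or $v$ do so through one of at most $2m$ edges, each of betweenness at most $\lambda_s$. These pairs therefore contribute $O(m\lambda_s/H)$ in total.

Call the remaining pairs *special*. There are at most $m^2+2m$ of them, so
$$
\lambda_s\le O(1/p)+m^2+2m+O(m\lambda_s/H).
$$
Hence $\lambda_s=O(1/p+m^2)$ and $m\lambda_s/H=o(1/p)$. The special pairs must then contribute at least $\gamma/(2p)$. Consequently,
$$
1/p=O(m^2),\qquad \lambda_s\le C_1m^2\tag{15}
$$
for a constant $C_1$. If the first bound fails, there are no overloaded deletions to count. The edges at any node of $\mathcal K_s$ have total betweenness at least $n$, so every such node has degree at least $d_0=n/(C_1m^2)$.

For each $x\in X$ of initial degree at least $d_0$, let $S_x$ be its last neighborhood during the run which has at least $d_0$ elements. *Mark* all pairs in $X$, and all pairs $\{x,z\}$ with $|S_x\cap N_0(z)|\le2\sqrt D$.

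We have $(P1_{S_x})_z\ge q|S_x|\ge4\sqrt D$. By (6) and (15), the number of nodes $z$ marked in the second way for a given $x$ is
$$
O\Big(\frac{D}{q^2|S_x|}\Big)=O(m^2/p)=O(m^4).
$$
There are thus $O(m^5)$ marked pairs.

An unmarked special pair $\{x,z\}$ which contributes at time $s$ has $N_s(x)\supset S_x$, and therefore
$$
c_s(x,z)\ge|S_x\cap N_0(z)|-k_s(z)>\sqrt D .
$$
These pairs contribute at most $2m/\sqrt D=o(1)$ in total. So the marked pairs contribute at least $\gamma/3$ at every overloaded deletion.

Before time $t$, a shortest path contains at most three nodes outside $X$, by (8). Its length is therefore at most $m+2$. By Lemma E.4, each marked pair contributes $O(m^2\log n)$ over all these deletions. This proves the bound $O(m^7\log n)$, which is $o(\sqrt D)$ because $84\eta<3/8$. ∎

## B Proof of Corollary 2.2

Choose $0<\eta_1<\dots<\eta_{K-1}\le\min\{1/250,\delta/12\}$ with $\eta_{j+1}=13\eta_j$. Apply Theorem 2.1 to each $\eta_j$, obtaining times $t_j$. The numbers of nodes outside the largest component at these times are positive and strictly increasing. Hence at least $K-1$ splits have occurred by time $t_{K-1}$.

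The largest component at that time has at least $2n-n^\delta$ nodes, and is contained in a class of $\Pi_K$. Of any two distinct classes, one then has at most $n^\delta$ nodes. This proves the first statement.

For the second, take the time $t$ given by Theorem 2.1 with $\eta=1/250$. As above, partitions appearing by time $t$ have error at least $n-n^{12\eta}$. In any later partition, each class lies inside or outside the largest component of $G_t$. If both selected classes lie inside, then the at least $n^\eta$ outside nodes are misclassified. Otherwise, one selected class has at most $n^{12\eta}$ nodes, and the error is at least $n-n^{12\eta}$. ∎

## C Proof of Theorem 2.3

Put $t_1=\lfloor H^2/\log^4n\rfloor$ and $X=\{u:k_{t_1}(u)>H/\log n\}$. Then $|X|\le2H/\log^3n$. For all times up to $t_1$, condition (7) holds and the error terms in Lemma E.2 are $o(1)$.

We show by induction that all nodes remain anchored through time $t_1$. By (9), this proves the theorem. Only nodes in $X$ need attention. Assume that all nodes are anchored at all times $s<t$, where $t\le t_1$, and fix $w\in X$.

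Initially there are $\Theta(nD)$ between-block edges. Only $O(D|X|)+t_1=o(nD)$ of them meet $X$ or are deleted by time $t_1$. Applying Lemmas E.1 and E.2 to one of the others gives
$$
\lambda_s\ge1+F^\star-o(1/p).\tag{16}
$$

Suppose that $e_s=wv$ is a within-block edge with $v\notin X\cup\mathcal E(w)$. Let $ny$ be the between-block degree of $w$ at time $s$. Lemmas E.2 and E.3 give
$$
b_s^\circ(e_s)=1+F_W(p,y)+o(1/p).
$$
If $y\ge\varepsilon p$, then $w$ has a between-block neighbor outside $X\cup\mathcal E(w)$, and so $\lambda_s\ge1+F_B(p,y)-o(1/p)$. If $y<\varepsilon p$, then (4) and (5) give $F_W(p,y)\le F^\star-4\gamma/p$, because $p>2q$. Using (5) in the first case and (16) in the second, we obtain
$$
b_s^\times(e_s)\ge2\gamma/p .
$$

Every pair contributing to $b_s^\times(e_s)$ has the form $\{x,z\}$ with $x\in X\setminus\{w\}$. If $z\notin X$, the pair is within distance two and contributes only when $z=v$. By (8), these pairs contribute $O(|X|/H)=o(1)$. By (9), pairs with $z\in X\setminus\{w\}$ contribute $O(|X|^2/(DH))=o(1)$. The remaining pairs have $z=w$, so
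$$
\sum_{x\in X\setminus\{w\}}f_s(e_s;w,x)\ge\gamma .
$$

All distances before time $t$ are at most three. Lemma E.4 therefore bounds the number of these deletions by $9|X|\log(2n)/\gamma$. The number of within-block edges lost by $w$ by time $t$ is at most
$$
|X|+n^{1/3}+9|X|\log(2n)/\gamma=O(H/\log^2n).
$$
Thus $w$ is anchored at time $t$, completing the induction. ∎

## D Proof of Theorem 2.4

By Lemma E.1 and (2), every between-block edge has larger initial betweenness than every within-block edge. By (R2), each block induces a connected graph. The first split therefore occurs when the last between-block edge is deleted, and its components are $V_1$ and $V_2$. ∎

## E Auxiliary results for edge betweenness

Put $g_i=\partial_iF_B(p,q)$. Let $g_{uz}=g_1$ if $u$ and $z$ belong to the same block, and $g_{uz}=g_2$ otherwise. Define
$$
\theta_u=\frac1n\sum_{z\ne u}g_{uz}Z_{uz},\qquad \psi_{uv}=\sum_{z\ne u,v}\Big(\frac{g_{vz}}n-\kappa Z_{uz}\Big)Z_{vz}.
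$$

**Lemma E.1.** *With high probability, every within-block edge has $b_0=1+F_W(p,q)+o(1/p)$, and every between-block edge $uv$ satisfies*
$$
b_0(uv)=1+F^\star+\theta_u+\psi_{uv}+o(\omega)=1+F^\star+O(\omega L).
$$
*Moreover, $\psi_{uv}=\theta_v+O(\sqrt p\,\omega L)$.*

*Proof.* The statement for within-block edges follows by inserting (R2) in (1).

Let $u\in V_1$ and $v\in V_2$ be adjacent. Write $ny_{u1}$ and $ny_{u2}$ for the within-block and between-block degrees of $u$. Let $\alpha_u,\beta_u$ be the corresponding values of $\alpha,\beta$, and use the same notation for $v$.

For $z\ne u$, write $c_0(u,z)=\mu(z)+\rho(z)$. Here $\mu(z)=(P1_{N_0(u)})_z$ equals $n\alpha_u$ on $V_1$ and $n\beta_u$ on $V_2$. By (R2),
$$
\rho(z)=\sum_{x\in N_0(u)}Z_{xz}=O(\sqrt H\,L).
$$
The first sum in (1) is therefore
$$
\sum_z\frac1{\mu(z)}-\sum_z\frac{\rho(z)}{\mu(z)^2}+O(\omega^2L^2),
$$
where $z$ ranges over $N_0(v)\setminus N_0[u]$.

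In the middle sum, the terms with $x=v$ contribute $O(D/H^2)=O(\omega^2)$. Condition on the edges at $u$ and $v$, with degrees satisfying (R2). The other terms involve $O(D^2)$ distinct edge variables, because $x$ and $z$ range over disjoint sets. These variables are independent and centered, have variances at most $p$, and carry coefficients $O(H^{-2})$. Bernstein's inequality and a union bound show that their sum is $O(D\sqrt p\,L/H^2)=o(\omega)$ for all $u,v$. We may thus replace $c_0(u,z)$ by $\mu(z)$, and do likewise in the second sum in (1).

For each block,
$$
|N_0(u)\cap N_0(v)\cap V_i|=\frac{|N_0(u)\cap V_i|\,|N_0(v)\cap V_i|}n+\xi_i+O(L^2),\qquad \xi_i=\sum_{z\in V_i}Z_{uz}Z_{vz},
$$
and $\xi_i=O(\sqrt H\,L)$ by (R2). It follows that
$$
\begin{aligned}
b_0(uv)=1&+\frac{y_{v2}(1-y_{u1})}{\alpha_u}+\frac{y_{v1}(1-y_{u2})}{\beta_u}+\frac{y_{u2}(1-y_{v1})}{\alpha_v}+\frac{y_{u1}(1-y_{v2})}{\beta_v}\\
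&-\kappa(\xi_1+\xi_2)+o(\omega).
\end{aligned}
$$

The sum of the four fractions is symmetric in $u$ and $v$, and equals $F_B(y_{u1},y_{u2})$ when $(y_{v1},y_{v2})=(p,q)$. Its second derivatives are $O(p^{-3})$, and its arguments differ from $(p,q,p,q)$ by $O(\sqrt D\,L/n)$. By Taylor's theorem, it equals $F^\star+\theta_u+\theta_v+O(L^2/H)$.

Finally, $\psi_{uv}=\theta_v-\kappa(\xi_1+\xi_2)+O(1/H)$. The bounds $\theta_u=O(\omega L)$ and $\kappa\xi_i=O(\sqrt p\,\omega L)$ complete the proof. ∎

**Lemma E.2.** *Under (7), every ordinary edge $uv$ satisfies*
$$
b_t^\circ(uv)=1+\Phi(N_t(u),v)+O\Big(\frac{1+|X|+k_t(v)}H+\frac t{H^2}\Big).
$$
*If also $u\notin X$, then*
$$
b_t^\circ(uv)=b_0(uv)+O\Big(\frac{1+|X|+k_t(u)+k_t(v)}H+\frac t{H^2}\Big).
$$
*In addition, $b_0(uv)=1+\Phi(N_0(u),v)+O(1/D)$.*

*Proof.* Compare the two sums defining $b_t^\circ$ with those defining $\Phi$. By (8), all denominators are at least $rH/2$. Corresponding index sets differ by $O(1+|X|+k_t(v))$ nodes, each contributing $O(1/H)$. On common indices, a change of $j$ in a denominator changes the term by $O(j/H^2)$.

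Put $R=N_0(v)\setminus N_t(v)$. The changes in the denominators satisfy
$$
0\le|N_t(u)\cap N_0(z)|-c_t(u,z)\le k_t(z),
$$
$$
0\le c_0(v,z)-c_t(v,z)\le k_t(z)+|R\cap N_0(z)|.
$$
We have $\sum_zk_t(z)=2t$. Since $u\notin R$, we also have
$$
\sum_{z\in N_0(u)}|R\cap N_0(z)|=\sum_{x\in R}c_0(u,x)=O(Hk_t(v)).
$$
This proves the first assertion. For the second, apply the comparison between $c_0$ and $c_t$ to both sums. The last assertion follows from (1), because the additional terms $z=u$ and $z=v$ in $\Phi$ are $O(1/D)$. ∎

**Lemma E.3.** *For each run of the algorithm and each node $w$, there is a set $\mathcal E(w)$ of at most $n^{1/3}$ nodes with the following property. Whenever $w$ is anchored at time $t$ and has $ny$ between-block edges, every $v\notin\mathcal E(w)$ satisfies*
$$
\Phi(N_t(w),v)=\begin{cases}F_W(p,y)+o(1/p)&\text{if $v$ belongs to the block of $w$},\\ F_B(p,y)+o(1/p)&\text{otherwise}.\end{cases}
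$$

*Proof.* Assume that $w\in V_1$. First fix one neighborhood $S=N_t(w)$ for which $w$ is anchored. Put $y_i=|S\cap V_i|/n$, so that $y_1=(1+o(1))p$. The vector $P1_S$ equals $n\alpha$ on $V_1$ and $n\beta$ on $V_2$. By (6), all but $O(p^{-2}\log^2n)=o(n)$ nodes $z$ satisfy
$$
|S\cap N_0(z)|=(P1_S)_z+O(H/\log n).
$$

Let $h(z)=1\{z\notin S\}/|S\cap N_0(z)|$. By (8), $h(z)=O(1/H)$ for every $z$. Hence
$$
\sum_{z\in V_1}h(z)=\frac{1-y_1}\alpha+o(p^{-2}),\qquad \sum_{z\in V_2}h(z)=\frac{1-y_2}\beta+o(p^{-2}).
$$
The first sum in $\Phi(S,v)$ equals $(Ph)_v+(Zh)_v$. Since $\|h\|_2^2=O(n/H^2)$, inequality (6) gives $|(Zh)_v|\le1/(p\log n)$ for all but $O(p^{-1}\log^2n)$ nodes $v$. Outside this exceptional set, the first sum agrees with the first two terms of $F_W$ or $F_B$, up to $o(1/p)$.

For the second sum, (6) shows that all but $O(\log^2n)$ nodes $v$ satisfy
$$
|S\cap V_i\cap N_0(v)|=\sum_{z\in S\cap V_i}P_{vz}+O(D/\log n),\qquad i=1,2.
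$$
Together with (R2), this gives the last two terms of $F_W$ or $F_B$, up to $o(1/p)$.

It remains to treat all times at once. The neighborhoods of $w$ decrease one node at a time. Among those for which $w$ is anchored, select $O(\log n)$, including the first and the last, so that consecutive selections differ by at most $D/\log n$ nodes. Let $\mathcal E(w)$ be the union of their exceptional sets. Its size is $O(p^{-1}\log^3n)\le n^{1/3}$.

As $S$ shrinks, the first sum in $\Phi$ increases and the second decreases. At an intermediate time, each sum therefore lies between its values at two consecutive selections. The corresponding terms of $F_W$ and $F_B$ differ by $O(1/(p\log n))$ between those selections, which proves the lemma. ∎

**Lemma E.4.** *For every pair $\{x,z\}$ and integer $\ell\ge1$,*
$$
\sum_{t:\ \operatorname{dist}_{G_t}(x,z)\le\ell}f_t(e_t;x,z)\le\ell^2\log(2n).
$$

*Proof.* The distance between $x$ and $z$ is nondecreasing. When it first equals $j$, there are at most $(2n)^{j-1}$ shortest paths. While it remains $j$, deleting $e_t$ multiplies their number by $1-f_t\le e^{-f_t}$, where $f_t=f_t(e_t;x,z)$. Their number is at least one until the final deletion at this distance, which has $f_t=1$. The sum over times with distance $j$ is thus at most $1+(j-1)\log(2n)$. Summing over $j\le\ell$ proves the result. ∎
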